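\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\tensor}{\otimes}
\newcommand{\cotensor}{\square}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\Prim}{\operatorname{Prim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\title[The homotopical Morita theorem for corings]{A short proof of the homotopical Morita theorem for corings}
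\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berglund and Hess found two conditions, effective homotopic descent and copurity, that govern when a braided bimodule induces a Quillen equivalence between categories of comodules over corings. We give a short, self-contained proof of their theorem, which uses no cotensor products and evaluates right adjoints only on cofree comodules.

Under the flatness hypotheses of the theorem, the two conditions turn out to be the two halves of the standard criterion for a Quillen equivalence. An example with four objects shows that the fibrancy hypothesis in the theorem cannot be removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morita theory for comodules goes back to Takeuchi \cite{takeuchi}, who worked with coalgebras over a field. Its extension to corings is treated in \cite{bw} and \cite{beg}. With descent, Koszul duality and Hopf-Galois extensions in view, Berglund and Hess \cite{bh} carried the subject over to corings in a monoidal model category $\VV$. In their framework, a \emph{braided bimodule} $(X,T)\colon (A,C)\to (B,D)$ lifts $-\tensor_A X$ to a functor $T_*\colon \VV_A^C\to \VV_B^D$ between comodule categories, and the basic problem is the following.
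\begin{quote}
\emph{Which braided bimodules induce Quillen equivalences?}
\end{quote}
When $X_B$ is strictly dualizable, there is a $B$-coring $X_*(C)$ and a morphism of corings $g_T\colon X_*(C)\to D$ such that $T_*$ is the composite
$$
\VV_A^C \xrightarrow{\ \Can\ } \VV_B^{X_*(C)} \xrightarrow{\ (g_T)_*\ } \VV_B^D .
$$
The answer given in \cite{bh} consists of one condition on each factor.

{\it Descent.} The bimodule $X$ \emph{satisfies effective homotopic descent with respect to $C$} if $\Can$ is a Quillen equivalence.

{\it Copurity.} The morphism $g_T$ is \emph{copure} if the counit of the adjunction $(g_T)_*\dashv g_T^*$ is a weak equivalence at every fibrant $D$-comodule.

\subsection*{Results}
We give a new proof of the main result of \cite{bh}, which is Theorem 4.15 there. The model structures are specified in Hypothesis \ref{hypo:model}.

\begin{theorem}[Berglund-Hess]\label{thm:intro}
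Let $(X,T)\colon (A,C)\to (B,D)$ be a braided bimodule, with $X_B$ strictly dualizable and $-\tensor_A X\colon \VV_A\to\VV_B$ left Quillen.
\begin{enumerate}
\item If $X$ satisfies effective homotopic descent with respect to $C$ and $g_T$ is copure, then $T_*$ is a Quillen equivalence.
\item Suppose that $(A,C)$ is flat and ${}_AX$ is strongly homotopy flat. If $T_*$ is a Quillen equivalence, then $X$ satisfies effective homotopic descent with respect to $C$ and $g_T$ is copure. If moreover $B$ is fibrant in $\VV_B$, then $g_T$ is also a weak equivalence.
\end{enumerate}
\end{theorem}

The proof rests on a symmetry between the two factors. A left Quillen functor that preserves weak equivalences is a Quillen equivalence exactly when it reflects them and its counit is a weak equivalence at fibrant objects. For $(g_T)_*$ the first condition is automatic. For $\Can$ the second is automatic: its counit is invertible at cofree comodules, and the flatness hypotheses then make it a weak equivalence at \emph{every} comodule. So the first condition for $T_*$ is descent, and the second is copurity. This refinement of Theorem \ref{thm:intro} is Theorem \ref{thm:main} below.

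The original proof goes through a computation of the right adjoint of $T_*$. That functor is constructed by the adjoint lifting theorem and written as an explicit equalizer \cite[Proposition 3.16]{bh}. The module $X^\vee\tensor_A C$ is then made into a bicomodule, and the equalizer is identified with a cotensor product \cite[Proposition 3.30]{bh}. Copurity is read off from the resulting formula for the counit, and descent follows by two-out-of-three for Quillen equivalences. None of these steps is needed here, nor is the universal property of $X_*(C)$. Avoiding cotensor products also disposes of a delicate point (Remark \ref{rem:cotensor}). We use no result of \cite{bh}, and beyond the basic formalism of adjunctions and model categories we quote only the criterion above, from Hovey's book \cite{hovey}.

The ingredients have a long history. The factorization of $T_*$ is that of \cite{bh}. Over rings, $X_*(C)$ was constructed from a comonad by Brzezi\'nski, El Kaoutit and G\'omez-Torrecillas \cite[Theorem 3.1, Remark 3.2]{beg}, and the general correspondence between lifts of a left adjoint and morphisms of comonads is due to Dubuc \cite[Theorem II.1.1]{dubuc}. The passage from cofree comodules to all comodules is the argument of Beck's monadicity theorem \cite{beck}. The closest precedent for our treatment is G\'omez-Torrecillas's use of that argument for strict equivalences \cite[Lemma 1.5, Theorems 1.6 and 1.7]{gt}. Berglund and Hess themselves analyze the counit of $\Can$, by means of cotensor products, in proving faithfully flat descent \cite[Theorem 4.11]{bh}; one point of this note is that their two theorems need only one argument. For homotopical forms of Beck's theorem based on simplicial methods, which play no role here, see \cite{hess} and \cite{kmz}.

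Section \ref{sec:corings} constructs the functors that appear in the theorem, and Section \ref{sec:quillen} proves it. Section \ref{sec:example} shows that the last assertion of Theorem \ref{thm:intro} fails without the fibrancy of $B$.

\section{Corings and comparison functors}\label{sec:corings}

This section is purely categorical. We recall the definitions and check that the factorization of $T_*$ exists. Throughout, $\VV$ is a complete and cocomplete closed symmetric monoidal category, $A$ and $B$ are algebras in $\VV$, and $\VV_A$ and $\VV_B$ are their categories of right modules. Limits of modules are computed in $\VV$.

\begin{notation}
Juxtaposition denotes the tensor product over the algebra shared by adjacent factors, and an object may stand for its identity map. Composition is always written $\circ$. For instance, $MCX$ means $M\tensor_A C\tensor_A X$. We suppress unit and associativity isomorphisms.
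\end{notation}

\subsection{Cofree comodules}
A \emph{$B$-coring} is a $B$-bimodule $D$ with bimodule maps $\Delta\colon D\to DD$ and $\epsilon\colon D\to B$ that make $-\tensor_B D$ a comonad on $\VV_B$. A coalgebra $\delta\colon P\to PD$ for this comonad is a \emph{$D$-comodule}, and $\VV_B^D$ is the category of these. The forgetful functor $\UU\colon \VV_B^D\to\VV_B$ has as right adjoint the \emph{cofree comodule} functor $N\mapsto (ND,N\Delta)$, with counit $N\epsilon$. The coring is \emph{flat} if $-\tensor_B D$ preserves coreflexive equalizers, that is, equalizers of pairs with a common retraction.

The next two lemmas are standard facts about comonads; compare \cite[Proposition 1.3]{gt} for the second.

\begin{lemma}\label{lem:equalizers}
Let $D$ be a $B$-coring.
\begin{enumerate}
\item For every $D$-comodule $P$, the diagram
\begin{equation}\label{eq:presentation}
\xymatrix{P \ar[r]^-{\delta} & PD \ar@<0.5ex>[r]^-{\delta D} \ar@<-0.5ex>[r]_-{P\Delta} & PDD}
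\end{equation}
is a coreflexive equalizer, both in $\VV_B^D$ and in $\VV_B$.
\item If $D$ is flat, then $\UU$ preserves coreflexive equalizers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\colon Z\to M$ be the equalizer in $\VV_B$ of two comodule maps $M\rightrightarrows M'$, and suppose that $-\tensor_B D$ and $-\tensor_B DD$ preserve it. Then $\delta_M\circ i$ factors uniquely as $iD\circ\delta_Z$. Since $i$ and $iDD$ are monic, $\delta_Z$ is counital and coassociative. Since $iD$ is monic, a module map $h$ from a comodule to $Z$ is a comodule map whenever $i\circ h$ is. Hence $Z$ is also the equalizer in $\VV_B^D$.

This proves (2). It proves (1) as well, because \eqref{eq:presentation} is a split equalizer in $\VV_B$, with splittings $P\epsilon$ and $PD\epsilon$, and so is preserved by every functor on $\VV_B$. The comodule map $P\epsilon D$ is a common retraction of the pair.
\end{proof}

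\begin{lemma}\label{lem:adjoint}
Let $\CC$ be a category with equalizers, and let $F\colon\CC\to\VV_B^D$ be a functor such that $\UU F$ has a right adjoint $R$, with counit $\nu$. Then $F$ has a right adjoint. Up to canonical isomorphism, its counit at a cofree comodule $ND$ is the unique comodule map $\gamma\colon F(R(N))\to ND$ with $N\epsilon\circ\gamma=\nu_N$.
\end{lemma}

\begin{proof}
The natural bijections
$$\VV_B^D(F(M),ND)\cong \VV_B(\UU F(M),N)\cong\CC(M,R(N))$$
show that $\VV_B^D(F(-),ND)$ is represented by $R(N)$, with universal element $\gamma$. For any comodule $P$, \eqref{eq:presentation} exhibits $\VV_B^D(F(-),P)$ as the equalizer of two maps between representable functors, so it too is representable.
\end{proof}

\subsection{Braided bimodules and the canonical coring}

\begin{definition}\label{defn:braided}
Let $C$ be an $A$-coring and $D$ a $B$-coring. A \emph{braided bimodule} $(X,T)\colon(A,C)\to(B,D)$ consists of an $A$-$B$-bimodule $X$ and a bimodule map $T\colon CX\to XD$ satisfying
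\begin{equation}\label{eq:braiding}
X\Delta\circ T=TD\circ CT\circ\Delta X,\qquad X\epsilon\circ T=\epsilon X.
\end{equation}
For a $C$-comodule $M$, we let $T_*(M)$ be $MX$ with the coaction $MT\circ\delta X$.

We call $X_B$ \emph{strictly dualizable} if there are a $B$-$A$-bimodule $Y=X^\vee$ and bimodule maps $u\colon A\to XY$ and $e\colon YX\to B$ such that $Xe\circ uX$ and $eY\circ Yu$ are identities.
\end{definition}

Fix a braided bimodule with $X_B$ strictly dualizable. The \emph{canonical coring} $E=X_*(C)$ and the map $g=g_T\colon E\to D$ are given by
$$
E=YCX,\qquad \Delta_E=YCuCX\circ Y\Delta X,\qquad \epsilon_E=e\circ Y\epsilon X,\qquad g=eD\circ YT.
$$
For a $C$-comodule $M$, let $\Can(M)$ be $MX$ with the coaction $MuCX\circ\delta X$. For an $E$-comodule $P$, let $g_*(P)$ be $P$ with the coaction $Pg\circ\delta$.

\begin{proposition}\label{prop:factor}
These formulas define a $B$-coring $E$, a morphism of corings $g$, and functors
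$$\VV_A^C\xrightarrow{\ \Can\ }\VV_B^E\xrightarrow{\ g_*\ }\VV_B^D$$
whose composite is $T_*$. If $\VV_A^C$ and $\VV_B^E$ have equalizers, then there are adjunctions $\Can\dashv\Prim$ and $g_*\dashv g^*$. The counit of the first is invertible at every cofree comodule, and the counit of the second at $ND$ is $Ng$.
\end{proposition}

\begin{proof}
Compose the adjunctions $\UU\dashv -\tensor_A C$ and $-\tensor_A X\dashv -\tensor_B Y$. The resulting functor $L\colon\VV_A^C\to\VV_B$, $L(M)=MX$, has right adjoint $R(N)=NYC$, with unit $\eta_M=MuC\circ\delta$ and counit $\nu_N=N\epsilon_E$. Thus the comonad $LR$ is $-\tensor_B E$, its comultiplication is $L(\eta_{R(N)})=N\Delta_E$, and the coaction on $\Can(M)$ is $L(\eta_M)$. In other words, $E$ is a coring and $\Can$ is the Eilenberg-Moore comparison functor of $L\dashv R$.

Next,
$$Xg\circ uCX=XeD\circ XYT\circ uCX=XeD\circ uXD\circ T=T,$$
which says that $g_*\circ\Can=T_*$. Together with \eqref{eq:braiding} it gives
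\begin{align*}
gg\circ\Delta_E&=gD\circ YCT\circ Y\Delta X=eDD\circ Y(X\Delta\circ T)=\Delta\circ g,\\
\epsilon\circ g&=e\circ Y(X\epsilon\circ T)=\epsilon_E,
\end{align*}
so $g$ is a morphism of corings.

Finally, apply Lemma \ref{lem:adjoint} to $\Can$ and to $g_*$. In the first case $\Can(R(N))$ is the cofree comodule $NE$ and $\nu_N=N\epsilon_E$, so $\gamma$ is the identity. In the second case $\UU g_*$ is the forgetful functor of $\VV_B^E$, and $N\epsilon\circ Ng=N\epsilon_E$, so $\gamma=Ng$.
\end{proof}

\section{Quillen equivalences of comodule categories}\label{sec:quillen}

We now add model structures and prove the theorem, keeping the notation of Proposition \ref{prop:factor}. We write $T^*=\Prim\circ g^*$ for the right adjoint of $T_*$.

\begin{hypothesis}\label{hypo:model}
The categories $\VV_A$ and $\VV_B$ are model categories, and $\VV_A^C$, $\VV_B^E$ and $\VV_B^D$ have the left-induced model structures, whose cofibrations and weak equivalences are those of the underlying modules.
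\end{hypothesis}

This is the part of \cite[Hypothesis 4.1]{bh} that we need. We make no use of the pushout product axiom.

\begin{definition}\label{defn:flat}
The module ${}_AX$ is \emph{strongly homotopy flat} if the functor $-\tensor_A X\colon\VV_A\to\VV_B$ preserves weak equivalences and the comparison map $(\lim\Phi)\tensor_A X\to\lim(\Phi\tensor_A X)$ is a weak equivalence for every finite diagram $\Phi$ in $\VV_A$.
\end{definition}

This agrees with \cite[Definition 2.7]{bh}, which is made under the assumption that weak equivalences of modules are created in $\VV$.

\subsection{The criterion}
By \cite[Corollary 1.3.16]{hovey}, a Quillen adjunction $F\dashv G$ is a Quillen equivalence if and only if $F$ reflects weak equivalences between cofibrant objects and the composite $FQG(N)\to FG(N)\to N$ is a weak equivalence for every fibrant $N$. Here $Q$ denotes cofibrant replacement. If $F$ preserves all weak equivalences, then $FQ\to F$ is a natural weak equivalence, so the two conditions become the following.
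\begin{itemize}
\item[(R)] The functor $F$ reflects weak equivalences.
\item[(C)] The counit $FG(N)\to N$ is a weak equivalence for every fibrant $N$.
\end{itemize}

\subsection{The counit of the canonical adjunction}

\begin{proposition}\label{prop:counit}
Assume Hypothesis \ref{hypo:model}. If $C$ is flat and ${}_AX$ is strongly homotopy flat, then the counit $\Can\Prim(P)\to P$ is a weak equivalence for every $E$-comodule $P$.
\end{proposition}

\begin{proof}
Let $K=\UU\circ\Can\circ\Prim\colon\VV_B^E\to\VV_B$. Applying the counit to the presentation \eqref{eq:presentation} of $P$ gives a map of diagrams in $\VV_B$,
$$
\xymatrix{
K(P)\ar[r]\ar[d] & K(PE)\ar@<0.5ex>[r]\ar@<-0.5ex>[r]\ar[d]^-{\cong} & K(PEE)\ar[d]^-{\cong}\\
P\ar[r] & PE\ar@<0.5ex>[r]\ar@<-0.5ex>[r] & PEE.}
$$
The marked maps are isomorphisms by Proposition \ref{prop:factor}, and the bottom row is an equalizer. Hence $K(P)\to P$ is, up to isomorphism, the comparison map from $K(P)$ to the equalizer of the top pair.

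The top row is obtained from a coreflexive equalizer in $\VV_B^E$ by applying
$$\VV_B^E\xrightarrow{\ \Prim\ }\VV_A^C\xrightarrow{\ \UU\ }\VV_A\xrightarrow{\ -\tensor_A X\ }\VV_B.$$
The first functor preserves coreflexive equalizers because it is a right adjoint, and the second does by Lemma \ref{lem:equalizers}(2). For the third, the comparison map is a weak equivalence by Definition \ref{defn:flat}.
\end{proof}

\subsection{The Morita-Takeuchi theorem}
The following statement contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $(X,T)\colon(A,C)\to(B,D)$ be a braided bimodule with $X_B$ strictly dualizable. Assume that Hypothesis \ref{hypo:model} holds and that $-\tensor_A X\colon\VV_A\to\VV_B$ is left Quillen.
\begin{enumerate}
\item If $X$ satisfies effective homotopic descent with respect to $C$ and $g$ is copure, then $T_*$ is a Quillen equivalence.
\item Suppose that $C$ is flat and ${}_AX$ is strongly homotopy flat. Then $T_*$ satisfies {\rm (R)} if and only if $X$ satisfies effective homotopic descent with respect to $C$, and $T_*$ satisfies {\rm (C)} if and only if $g$ is copure. In particular, the converse of {\rm (1)} holds.
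\item If $B$ is fibrant in $\VV_B$ and $g$ is copure, then $g$ is a weak equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
On underlying modules, $\Can$ is $-\tensor_A X$ and $g_*$ is the identity. So both are left Quillen, and $g_*$ preserves and reflects weak equivalences.

(1) Copurity is condition (C) for $g_*$. Thus $g_*$ is a Quillen equivalence, and so is the composite $T_*=g_*\circ\Can$.

(2) Now $\Can$ and $T_*$ also preserve weak equivalences, so the criterion applies to them. Condition (R) holds for $T_*$ if and only if it holds for $\Can$. Since $\Can$ satisfies (C) by Proposition \ref{prop:counit}, this happens if and only if $\Can$ is a Quillen equivalence. The counit of $T_*\dashv T^*$ at $N$ is the composite
$$g_*\Can\Prim(g^*N)\longrightarrow g_*g^*N\longrightarrow N,$$
whose first map is a weak equivalence, again by Proposition \ref{prop:counit}. Hence (C) holds for $T_*$ if and only if it holds for $g_*$.

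(3) The cofree comodule functor is right Quillen, so $D=BD$ is fibrant. The counit of $g_*\dashv g^*$ at $D$ is $g$, by Proposition \ref{prop:factor}.
\end{proof}

Faithfully flat descent \cite[Theorem 4.11]{bh} requires no further work.

\begin{corollary}
Let $C$ be a flat $A$-coring, and let ${}_AX_B$ be strictly dualizable over $B$ and strongly homotopy flat over $A$, with $-\tensor_A X$ left Quillen. Assume Hypothesis \ref{hypo:model}, with $D=X_*(C)$. If $-\tensor_A X$ reflects weak equivalences, then $X$ satisfies effective homotopic descent with respect to $C$. The converse holds when $C=A$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:counit}, descent is equivalent to (R) for $\Can$. This says that $-\tensor_A X$ reflects weak equivalences of $C$-comodules, and $\VV_A^A=\VV_A$.
\end{proof}

\begin{remark}\label{rem:cotensor}
In \cite{bh}, copurity is deduced from the fact that $N\cotensor_D g$ is a weak equivalence for fibrant $N$. That step identifies $g^*N$ with $N\cotensor_D X_*(C)$. The identification is supplied by \cite[Proposition 3.30]{bh} when $X_*(C)$ is flat, but this is not among the hypotheses, which ask $X$ to be flat only up to weak equivalence. The question does not arise above, because Proposition \ref{prop:counit} applies to $g^*N$ whatever that comodule may be.
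\end{remark}

\section{The case of a four-element chain}\label{sec:example}

The special case of the theorem displayed in the introduction of \cite{bh} does not mention the fibrancy of $B$. In the sequel \cite{bh2}, the term \emph{copure weak equivalence} refers to the counit condition alone. With that reading, Theorem \ref{thm:main}(2) proves the special case as printed. In \cite[Definition 4.8]{bh}, however, the morphism must also be a weak equivalence, and then fibrancy cannot be dropped. The example below, which is independent of the proof above, satisfies all the standing hypotheses of \cite{bh}.

\begin{example}
Let $\VV$ be the poset $0<c<1<\infty$, with the commutative product for which $1$ is the unit, $0$ is absorbing, $c\cdot c=c$, and $c\cdot\infty=\infty\cdot\infty=\infty$. (This is the four-element Sugihara monoid.) The product is associative, being the minimum for the ordering $0\prec\infty\prec c\prec 1$. Multiplication by any element is monotone and fixes $0$, so it has a right adjoint. Thus $\VV$ is closed symmetric monoidal.

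Write $p\colon 0\to c$ and $j\colon 1\to\infty$. Let the weak equivalences be $p$, $j$ and the identities, let the cofibrations be all maps except $p$, and let the fibrations be all maps except $j$. The retract and two-out-of-three axioms are clear, and every required factorization can be chosen with one factor an identity. The only maps that pose a lifting problem against $p$ are $p$ and the identity of $0$, and dually for $j$. So this is a model structure, with cofibrant unit.

A nonidentity cofibration has target $1$ or $\infty$. The pushout product
$$\max(x\cdot y',\,y\cdot x')\to y\cdot y'$$
of two such cofibrations $x\to y$ and $x'\to y'$ therefore has target at least $1$, and is a cofibration. If $x'\to y'$ is $j$, then its source is at least $1$ as well, so it is a weak equivalence. Hence $\VV$ is a monoidal model category.

The algebras are $1$ and $\infty$, with module categories $\VV$ and $\{0,\infty\}$. The corings are $0,c,1$ over $1$ and $0,\infty$ over $\infty$, and the only further comodule categories are $\{0\}$ and $\VV_1^c=\{0,c,\infty\}$. On each of these three proper subposets, the weak equivalences and cofibrations of $\VV$ restrict to a model structure in which every map is a fibration. So \cite[Hypotheses 2.5 and 4.1]{bh} hold.

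Take $A=B=D=X=1$ and $C=c$, with $T$ the map $c\to 1$. Then $X$ is strictly dualizable, and $-\tensor_A X$ is the identity, so it is left Quillen and $X$ is strongly homotopy flat. The coring $C$ is flat because parallel maps in a poset are equal. The functor $T_*$ is the inclusion $\{0,c,\infty\}\subset\VV$, which preserves and reflects weak equivalences. Its counit $n\cdot c\to n$ is an identity at the fibrant objects $n=0,c,\infty$. Thus $T_*$ is a Quillen equivalence, although $g_T\colon c\to 1$ is not a weak equivalence.
\end{example}

\end{document}
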